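\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Equivariant Willmore Moebius strips]{Equivariant Willmore Moebius strips in spheres, via an initial value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Dorfmeister and Wang which characterize the equivariant Willmore Moebius strips in $S^{n+2}$ by their Delaunay potentials, list them in $S^3$, and single out Lawson's Klein bottles as the only minimal ones in this list. The potential is read as the initial value of an ordinary differential equation, so that no decomposition theorem for loop groups is needed. As a by-product, all these surfaces turn out to be defined on the whole complex plane.
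\end{abstract}

\maketitle

{\bf Keywords:} Willmore surfaces; Moebius strips; Delaunay potentials; Lawson's Klein bottles

\vspace{1mm}
{\bf MSC(2020):} 53A31, 53C42, 53C43

\section{Introduction}

A continuous symmetry turns the equations of a surface class into ordinary differential equations, and many explicit examples arise in this way. Among them are the minimal Klein bottles in $S^3$ found by Lawson \cite{Lawson}. Dorfmeister and Wang \cite{DW} placed these in a larger family. They characterized the translationally equivariant (TE) Willmore Moebius strips in $S^{n+2}$ by a constant potential $D(\lambda)\dd z$ \cite[Theorems 7.1 and 7.2]{DW}. In $S^3$ they found all such potentials, and showed that they give Lawson's surfaces together with infinitely many strips that are minimal in no space form \cite[Theorem 7.3]{DW}. The purpose of this note is to give a simpler proof of these three theorems.

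The proof in \cite{DW}, the only one known to us, uses the loop group method of \cite{DPW}. It needs the Iwasawa decomposition for a non-compact group, the recovery of a Willmore surface from a harmonic map \cite{DWgauss}, and the behavior of holomorphic frames under anti-holomorphic symmetries \cite{DWsym}. Minimality is then decided by treating $\R^3$ separately, by following the spectrum of $D(\lambda)$ through the associated family, and by computing the potential of Lawson's surfaces.

We use only the structure equations of \cite{BPP} and existence and uniqueness for ordinary differential equations. The entries of $D(\lambda)$ are the free initial values of an explicit first order system. Hence a surface is symmetric about the real axis exactly when its initial values are, and this gives the first two theorems. Minimality is decided on the center line, for all three space forms at once: it forces a real exponential function to be periodic. Lawson's surfaces are then recognized from their two rotation speeds, without computing their invariants.

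The ingredients have a history. Equivariant Willmore tori in $S^3$ were reduced to ordinary differential equations by Ferus and Pedit \cite{FP}, and for $n=1$ our system is, in other notation, the one used by Heller \cite[Section 2]{Heller}. The description of equivariant harmonic maps by one matrix $D(\lambda)$ is due to Burstall and Kilian \cite{BK}. Brander and Wang \cite{BW} construct equivariant Willmore surfaces from data along one orbit, by loop groups. Obtaining a reflection from uniqueness is a classical idea, and so is testing minimality by a constant vector; see \cite{BPP}, and \cite[Section 3.2]{KW} for a recent use of both on Willmore surfaces.

Section 2 sets up the initial value problem, and Section 3 proves the three theorems. Section 4 contains two complements, on which the earlier sections do not depend. There we show that every TE Willmore surface extends to $\C$, and that the non-constant gauges allowed in \cite[Theorem 7.1]{DW} never occur.

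\section{TE Willmore surfaces}

\subsection{Basic definitions}

We quote the following from \cite[Section 3]{BPP}. View $S^{n+2}$ as the projectivized light cone of $\R^{n+4}_1$, and let $y$ be a conformal immersion with coordinate $z=u+iv$. Its \emph{canonical lift} $Y$ is the unique lift to the forward light cone with $|\dd Y|^2=|\dd z|^2$. The \emph{conformal Gauss map} is the oriented Lorentzian bundle $V=\Span\{Y,Y_u,Y_v,Y_{z\bar z}\}$; any other lift gives the same $V$. Let $N\in V$ be the null vector orthogonal to $Y_u,Y_v$ with $\langle Y,N\rangle=-1$, and let $\nabla$ be the connection of $V^\perp$. There are a function $s$ and a section $\kappa$ of $V^\perp\otimes\C$ such that, for all sections $\psi$ of $V^\perp$,
\begin{equation}\label{structure}
\left\{\begin{aligned}
Y_{zz}&=-\tfrac s2Y+\kappa,\\
Y_{z\bar z}&=-\langle\kappa,\bar\kappa\rangle Y+\tfrac12N,\\
N_z&=-2\langle\kappa,\bar\kappa\rangle Y_z-sY_{\bar z}+2\nabla_{\bar z}\kappa,\\
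\psi_z&=\nabla_z\psi+2\langle\psi,\nabla_{\bar z}\kappa\rangle Y-2\langle\psi,\kappa\rangle Y_{\bar z}.
\end{aligned}\right.
\end{equation}
Consider the equations
\begin{equation}\label{WGR}
\left\{\begin{aligned}
\nabla_{\bar z}\nabla_{\bar z}\kappa+\tfrac{\bar s}2\kappa&=0,\\
\tfrac12s_{\bar z}&=3\langle\nabla_z\bar\kappa,\kappa\rangle+\langle\bar\kappa,\nabla_z\kappa\rangle,\\
[\nabla_{\bar z},\nabla_z]\psi&=2\langle\psi,\kappa\rangle\bar\kappa-2\langle\psi,\bar\kappa\rangle\kappa.
\end{aligned}\right.
\end{equation}
The integrability conditions of \eqref{structure} are the last two of these and the imaginary part of the first. The first equation holds if and only if $y$ is Willmore, if and only if $V$ is harmonic. Minimal surfaces in space forms are Willmore.

\begin{definition}
Let $J\ni0$ be an open interval and $\St=\R+iJ$. A \emph{TE Willmore surface} is a conformal Willmore immersion $y:\St\to S^{n+2}$, together with a one-parameter group $R(t)$ in $SO^+(1,n+3)$ such that $y(z+t)=R(t)y(z)$. It is \emph{full} if no element of $SO^+(1,n+3)$ other than $I$ fixes all points of $y$.
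\end{definition}

Fullness is a standing assumption in \cite{DW}. It implies that $y$ determines $R$. In $S^3$ it is automatic, because an element fixing $y$ fixes $Y$, and hence every vector of the hyperplane $V(0)$.

\subsection{The Delaunay matrix as an initial value}

Let $y$ be a TE Willmore surface. Since the canonical lift is unique, $Y(z+t)=R(t)Y(z)$. Take an orthonormal frame $\Psi=(\psi_1,\dots,\psi_n)$ of $V^\perp$ which is parallel along the imaginary axis, and extend it by $\Psi(u+iv)=R(u)\Psi(iv)$. Then
\[
F=\Big(\tfrac1{\sqrt2}(Y+N),\ \tfrac1{\sqrt2}(-Y+N),\ Y_u,\ Y_v,\ \Psi\Big)
\]
satisfies $F(z+t)=R(t)F(z)$. We orient $\Psi$ so that $\det F=1$ and, as in \cite{DW}, we always move $y$ so that $F(0)=I$. Write
\[
\kappa=\Psi k,\qquad \nabla_{\bar z}\kappa=\Psi\beta,\qquad \nabla_u\Psi=\Psi b,\qquad \nabla_v\Psi=0.
\]
The quadruple $(s,k,\beta,b)\in\C\times\C^n\times\C^n\times\mathfrak{so}(n)$ depends on $v$ alone. Its value at $v=0$ will be called the \emph{initial data} of $y$.

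\begin{proposition}\label{prop-ode}\
\begin{enumerate}
\item The quadruple of a TE Willmore surface solves
\begin{equation}\label{ode}
\left\{\begin{aligned}
ik'&=2\beta-bk,\\
i\beta'&=-b\beta-\bar sk,\\
is'&=12\,\bar\beta^tk+4\,\bar k^t(bk-\beta),\\
ib'&=4\,(\bar kk^t-k\bar k^t).
\end{aligned}\right.
\end{equation}
\item Conversely, each solution of \eqref{ode} on $J$ belongs to exactly one TE Willmore surface on $\R+iJ$.
\end{enumerate}
In particular, all initial data occur, they determine $y$, and $y$ is real analytic.
\end{proposition}

\begin{proof}
(1) On coefficient vectors which depend only on $v$ we have $\nabla_z=\frac12(b-i\partial_v)$ and $\nabla_{\bar z}=\frac12(b+i\partial_v)$. So the first line of \eqref{ode} is the definition of $\beta$. Moreover $\nabla_z\kappa=\Psi(bk-\beta)$ and $[\nabla_{\bar z},\nabla_z]=\frac i2b'$. Hence the other three lines are the three lines of \eqref{WGR}.

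(2) Given a solution, read \eqref{structure} and $\dd Y=Y_u\dd u+Y_v\dd v$ as a linear system $\dd F=F\alpha$, with $\alpha$ taking values in $\mathfrak{so}(1,n+3)$. It is integrable, because \eqref{WGR} holds. Let $F$ be its unique solution with $F(0)=I$. By \eqref{structure} and \eqref{WGR}, the resulting $Y$ is the canonical lift of a Willmore immersion with the given quadruple. Since $\alpha$ does not depend on $u$, we have $F(z+t)=F(t)F(z)$ for real $t$.

The last assertion follows because \eqref{ode} is a real polynomial vector field on $\C\times\C^n\times\C^n\times\mathfrak{so}(n)$.
\end{proof}

The \emph{Delaunay matrix} of \cite[Proposition 5.1]{DW} is a way of recording the initial data. With all entries taken at $v=0$, and $\lambda\in S^1$, it is
\begin{equation}\label{delaunay}
D(\lambda)=\lambda^{-1}D_{-1}+D_0+\lambda D_1=\begin{pmatrix}A&B_\lambda\\-B_\lambda^tI_{1,3}&b\end{pmatrix},\qquad B_\lambda=\lambda^{-1}B+\lambda\bar B,
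\end{equation}
where $I_{1,3}=\diag(-1,1,1,1)$ and, with $a=\Re s+2|k|^2$,
\[
A=\frac1{\sqrt2}\begin{pmatrix}0&0&1-a&\Im s\\0&0&1+a&-\Im s\\1-a&-1-a&0&0\\ \Im s&\Im s&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}\sqrt2\,\beta^t\\-\sqrt2\,\beta^t\\-k^t\\-ik^t\end{pmatrix}.
\]
We abbreviate $D=D(1)$. By \eqref{structure}, $D=F^{-1}F_u|_{z=0}$, so that $R(t)=e^{tD}$.

The system \eqref{ode} is invariant under $(k,\beta)\mapsto\lambda^{-1}(k,\beta)$. The surfaces $y_\lambda:\St\to S^{n+2}$ with the quadruples $(s,\lambda^{-1}k,\lambda^{-1}\beta,b)$ form the \emph{associated family} of $y$. The one-parameter group of $y_\lambda$ is $e^{tD(\lambda)}$.

\begin{remark}\label{rem-dpw}
The $y_\lambda$ are the surfaces which \cite{DW} attaches to the potential $D(\lambda)\dd z$, by the following argument of \cite{BK}. Let $F_\lambda$ be the frame of $y_\lambda$ and $C(z,\lambda)=e^{zD(\lambda)}$. Then $F_+=C^{-1}F_\lambda$ depends only on $v$ and $\lambda$, and
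\[
\partial_vF_+=-2iF_+\cdot F_\lambda^{-1}\partial_{\bar z}F_\lambda,\qquad F_+|_{v=0}=I.
\]
The coefficient $F_\lambda^{-1}\partial_{\bar z}F_\lambda$ is a polynomial in $\lambda$, so $F_+$ is holomorphic in $\lambda\in\C$. Thus $C=F_\lambda F_+^{-1}$ is an Iwasawa splitting.
\end{remark}

\section{Equivariant Willmore Moebius strips}

From now on $J=-J$ and $\mu(z)=\bar z+\pi$. The quotient $\St/\langle\mu\rangle$ is a Moebius strip, and $y$ descends to it when $y\circ\mu=y$. In this section $(s,k,\beta,b)$ stands for the initial data.

\subsection{Moebius strips in $S^{n+2}$}

We call $W$ a \emph{reflection matrix} for $y$ if
\begin{gather}
W=\diag(1,1,1,-1,P),\qquad P\in O(n),\quad\det P=-1,\label{Wform}\\
WD(\lambda)=D(\lambda^{-1})W\quad\text{for all }\lambda\in S^1.\label{WD}
\end{gather}
Comparing blocks in \eqref{delaunay}, we see that \eqref{WD} means
\begin{equation}\label{Wdata}
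(s,k,\beta,b)=(\bar s,P\bar k,P\bar\beta,PbP^{-1}).
\end{equation}

\begin{theorem}[{\cite[Theorem 7.1]{DW}}]\label{thm-sym}
Let $y:\St\to S^{n+2}$ be a full TE Willmore surface.
\begin{enumerate}
\item If $y\circ\mu=Sy$ with $S\in SO^+(1,n+3)$, then $S=e^{\pi D}W^{-1}$ for a reflection matrix $W$.
\item Conversely, let $W$ be a reflection matrix and $\chi(\lambda)=e^{\pi D(\lambda)}W^{-1}$. Then
\begin{equation}\label{monodromy}
y_\lambda\circ\mu=\chi(\lambda)\,y_{\lambda^{-1}},\qquad
C(\mu(z),\lambda)=\chi(\lambda)\,\overline{C(z,\lambda^{-1})}\,W.
\end{equation}
In particular, $y\circ\mu=\chi(1)y$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any $W$ of the form \eqref{Wform}, the \emph{reflected surface} $\tilde y(z)=Wy(\bar z)$ is a TE Willmore surface with group $WR(t)W^{-1}$ and frame $WF(\bar z)W^{-1}$. Passing to $\bar z$ exchanges $\partial_z$ and $\partial_{\bar z}$, and the new normal frame is $W\Psi(\bar z)P^{-1}$. So the initial data of $\tilde y$ are the right side of \eqref{Wdata}.

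(1) Put $W=S^{-1}e^{\pi D}$. As $y(\mu(z))=e^{\pi D}y(\bar z)$, the hypothesis says $Wy(\bar z)=y(z)$. By uniqueness of the canonical lift, $WY(\bar z)=Y(z)$. Hence at $z=0$ the matrix $W$ fixes $Y,Y_u,N$ and reverses $Y_v$, which is \eqref{Wform}. Now $\tilde y=y$, and by fullness the two surfaces have the same group. They therefore have the same initial data, which is \eqref{Wdata}.

(2) By \eqref{Wdata}, the reflected surface of $y_\lambda$ has the initial data $(s,\lambda k,\lambda\beta,b)$. These are the initial data of $y_{\lambda^{-1}}$, so $Wy_\lambda(\bar z)=y_{\lambda^{-1}}(z)$ by Proposition \ref{prop-ode}. Applying $\chi(\lambda)$ gives the first formula. The second follows from $e^{\bar zD(\lambda)}=W^{-1}e^{\bar zD(\lambda^{-1})}W$, since $D(\lambda^{-1})$ is real.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.2]{DW}}]\label{thm-moebius}
A full TE Willmore surface $y:\St\to S^{n+2}$ descends to $\St/\langle\mu\rangle$ if and only if $e^{\pi D}$ is a reflection matrix. In that case, after a conformal transformation,
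\[
e^{\pi D}=\diag(1,1,1,-1,-1,\pm1,\dots,\pm1).
\]
\end{theorem}

\begin{proof}
The equivalence is the case $S=I$ of Theorem \ref{thm-sym}. If $y\circ\mu=y$, then $e^{2\pi D}y=y\circ\mu^2=y$, so $P^2=I$ by fullness. Thus $P$ is symmetric with determinant $-1$, and a rotation of $\Psi(0)$ brings it to the form $\diag(-1,\pm1,\dots,\pm1)$.
\end{proof}

\subsection{Moebius strips in $S^3$ and Lawson's Klein bottles}

For positive integers $m,l$, Lawson \cite[(7.1) and Theorem 3]{Lawson} showed that
\[
\tau_{m,l}(u,\theta)=(e^{imu}\cos\theta,\ e^{ilu}\sin\theta)\in S^3\subset\C^2
\]
is a minimal immersion. For $m$ even and $l$ odd it covers a Klein bottle.

\begin{theorem}[{\cite[Theorem 7.3]{DW}}]\label{thm-s3}
Let $y:\St\to S^3$ be a TE Willmore surface.
\begin{enumerate}
\item $y$ descends to $\St/\langle\mu\rangle$ if and only if its Delaunay matrix \eqref{delaunay} is given by
\begin{equation}\label{data}
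s=\frac{m^2-l^2}2,\qquad k=-\frac{il}2,\qquad\beta=\frac{i\beta^*}{\sqrt2},
\end{equation}
with an even integer $m>0$, an odd integer $l$ and $\beta^*\in\R$. Up to a reflection of $S^3$ and a covering of odd degree, $l>0$ and $\gcd(m,l)=1$.
\item Assume \eqref{data}. If $\beta^*\ne0$, no open piece of $y$ is conformally equivalent to a minimal surface in a space form. If $\beta^*=0$, then $y$ extends to $\C$ and is conformally equivalent to Lawson's Klein bottle $\tau_{m,|l|}$.
\item All triples $(m,l,\beta^*)$ in (1) occur, and $(m,|l|,|\beta^*|)$ is a conformal invariant of the immersed Moebius strip. So there are uncountably many inequivalent TE Willmore Moebius strips in $S^3$ which are minimal in no space form.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $b=0$ and $P=-1$. So \eqref{Wdata} says that $s$ is real and $k,\beta$ are imaginary. This is \eqref{data} with $m^2,l,\beta^*$ arbitrary real numbers. For such data $a=m^2/2$ and $D=\diag(D_+,D_-)$, where
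\[
D_+=\frac1{\sqrt2}\begin{pmatrix}0&0&1-a\\0&0&1+a\\1-a&-1-a&0\end{pmatrix},\qquad
D_-=\begin{pmatrix}0&-l\\l&0\end{pmatrix}.
\]
By Theorem \ref{thm-moebius}, it remains to impose $e^{\pi D_+}=I$ and $e^{\pi D_-}=-I$. The matrix $D_+$ is nonzero and has the eigenvalues $0,\pm im$. So the first condition says that $m$ is a nonzero even integer. The second says that $l$ is an odd integer.

The reflection $\diag(1,1,1,1,-1)$ changes the signs of $l$ and $\beta^*$. Moreover $d=\gcd(m,l)$ is odd. The surface $y(z/d)$ has the canonical lift $d\,Y(z/d)$, hence the triple $(m/d,l/d,\beta^*/d^2)$, and $y$ covers this Moebius strip $d$ times.

(2) The space forms are the sections $\langle X,c\rangle=-1$ of the light cone, with $0\neq c\in\R^5_1$ \cite[Section 3.1]{BPP}. The normal space of such a section at $X$ is $\Span\{X,c\}$. Suppose that a piece of $y$, lifted to a map $X$ into this section, is minimal. Then $X_{z\bar z}\in\Span\{X,c\}$. Since $\langle X_{z\bar z},X\rangle\ne0$, it follows that $c\in V$. Thus $\langle c,\psi_1\rangle=0$ on that piece, and by analyticity on all of $\St$.

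Put $h=\langle c,Y\rangle$. On the real axis, the last line of \eqref{structure} gives $\beta h=kh_{\bar z}$. By \eqref{data}, the real and imaginary parts of this equation are
\begin{equation}\label{key}
h_v=0,\qquad l\,h_u=-2\sqrt2\,\beta^*h.
\end{equation}
Hence $h(u)=h(0)\exp(-2\sqrt2\,\beta^*u/l)$. If $h(0)$ vanished, $c$ would be orthogonal to the basis $Y,Y_u,Y_{uu},Y_v,\psi_1$ of $\R^5_1$ at $z=0$. So $h(0)\ne0$. But $h$ has period $2\pi$, and therefore $\beta^*=0$.

For the other direction we may assume $l>0$. The metric of $\tau_{m,l}$ is $\rho(\theta)^2\dd u^2+\dd\theta^2$, with $\rho=(m^2\cos^2\theta+l^2\sin^2\theta)^{1/2}$. The solution of $\theta'=\rho(\theta)$, $\theta(0)=0$, is an odd diffeomorphism of $\R$. So $\tau_{m,l}(u,\theta(v))$ is a $\mu$-invariant TE Willmore surface on $\C$. By (1) it has a triple $(m_0,l_0,\beta_0^*)$, and $\beta_0^*=0$ by what we just proved. The generator of its group has the eigenvalues $0,\pm im,\pm il$, so parity forces $m_0=m$ and $l_0=\pm l$. Thus this surface or its mirror image has the triple $(m,l,0)$. By Proposition \ref{prop-ode}, every $y$ with this triple is a restriction of it.

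(3) Existence is contained in Proposition \ref{prop-ode}. A conformal equivalence between two of the Moebius strips lifts to a biholomorphism between their double covers, the annuli $\St/2\pi\Z$. Such a map has the form $z\mapsto\pm z+t$, and $t$ is real because the map commutes with $\mu$. Hence $s$, $|k|$ and $|\beta|$ on the real axis are preserved, and they determine $(m,|l|,|\beta^*|)$.
\end{proof}

\begin{remark}
Let us compare the wording with that of \cite{DW}.
\begin{enumerate}
\item The gauge $W_0(\bar z)$ in \cite[Theorem 7.1]{DW} is our constant matrix $W$; see also Section \ref{ss-gauge}. The symmetry of the associated family and the commutation relation stated there are to be read as in \eqref{monodromy} and \eqref{WD}, with $\lambda^{-1}$ on the right side.
\item In \cite[Theorem 7.3]{DW}, the conditions $l>0$ and $\gcd(m,l)=1$ are part of the criterion. They have to be understood as normalizations, since mirror images and odd coverings descend as well.
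\end{enumerate}
\end{remark}

\section{Two complements}

\subsection{The maximal strip of a TE Willmore surface}

In \cite{DW} the width of $\St$ is left undetermined for a general potential; see Remark 5.5 there. The system \eqref{ode} allows us to find it.

\begin{theorem}
Every TE Willmore surface in $S^{n+2}$ extends to a TE Willmore immersion of $\C$. In particular, one can take $\St=\C$ in Theorem \ref{thm-s3} for every $\beta^*$.
\end{theorem}

\begin{proof}
Consider the surface of a maximal solution of \eqref{ode}. Choose $M$ so large that the constant form
\[
Q(x,x')=\langle x,x'\rangle-M^{-2}\langle Dx,Dx'\rangle
\]
is still Lorentzian. At every point $DY=Y_u$, so $\langle Y,D^2Y\rangle=-1$ and $Q(Y,Y)<0$. Let $x$ be one of $Y_v,\psi_1,\dots,\psi_n$. The unit vector $\hat x=x+\langle x,D^2Y\rangle Y$ is orthogonal to $Y$, $DY$ and $D^2Y$. Hence $Q(\hat x,Y)=0$, which forces $Q(\hat x,\hat x)\geq0$, that is, $\langle D\hat x,D\hat x\rangle\le M^2$. Both $D\hat x$ and $\psi_j$ lie in $Y^\perp$, where the metric is positive semi-definite. So
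\[
|\langle x_u,\psi_j\rangle|=|\langle D\hat x,\psi_j\rangle|\le M.
\]
The numbers $\langle x_u,\psi_j\rangle$ are the entries of $-2\Im k$ and of $b$. The same argument for $y_\lambda$ with $\lambda=i$ bounds $\Re k$. The equations for $(s,\beta)$ in \eqref{ode} now form an inhomogeneous real linear system with bounded coefficients. So the solution stays bounded on bounded intervals, and $J=\R$.
\end{proof}

\subsection{Non-constant gauges}\label{ss-gauge}

The converse part of \cite[Theorem 7.1]{DW} starts from a gauge which may depend on $z$. This is no more general than Theorem \ref{thm-sym}(2). Note that totally umbilic surfaces are excluded in \cite{DW}, since fullness is imposed there on the conformal Gauss map.

\begin{proposition}
Let $y$ be a full TE Willmore surface which is not totally umbilic. Suppose that for $u\in\R$ the matrix
\[
W(u)=e^{-uD(\lambda^{-1})}W(0)e^{uD(\lambda)}
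\]
is independent of $\lambda$, lies in $SO^+(1,n+3)\cap(O^+(1,3)\times O(n))$, and reverses the orientation of $\R^4_1$. Then $W(u)$ is constant and is a reflection matrix.
\end{proposition}

\begin{proof}
The coefficient of $\lambda$ in $W'=WD(\lambda)-D(\lambda^{-1})W$ gives $WD_1=D_{-1}W$. The oriented conformal Gauss map $\tilde V$ of $\tilde y(z)=W(0)y(\bar z)$ has the frame $G(z)=W(0)F(\bar z)W(u)^{-1}$. On the real axis $G=F$, and the off-diagonal part of $G^{-1}G_z$ is $WD_1W^{-1}=D_{-1}$, as it is for $F$. So the real analytic harmonic maps $V$ and $\tilde V$ agree to first order along this axis. By the uniqueness part of the Cauchy--Kovalevskaya theorem they coincide.

It is known that the oriented map $V$ determines $y$ \cite{Ma}. Indeed, on the dense set where $\kappa\neq0$, some $\psi_z$ has a nonzero component in $V\otimes\C$, and by \eqref{structure} this component lies in the isotropic plane $\Span\{Y,Y_{\bar z}\}$. A nonzero isotropic vector lies in exactly one plane of each of the two families of isotropic planes. The orientation selects the family, and $y$ is the only real line in the plane.

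Thus $\tilde y=y$, that is, $y\circ\mu=e^{\pi D}W(0)^{-1}y$. By Theorem \ref{thm-sym}(1), $W(0)$ is a reflection matrix, and \eqref{WD} gives $W(u)=W(0)$.
\end{proof}

\begin{remark}
The condition on the orientation belongs to the setting of \cite[Section 2.2]{DWsym}. It is not repeated in \cite[Theorem 7.1]{DW}, but it cannot be omitted. For Lawson's surfaces the vector $c$ satisfies $D(\lambda)c=0$, so the antipodal map $T$ of $S^3$ commutes with $D(\lambda)$. The constant gauge $Te^{\pi D}$ then meets all the other hypotheses and gives $\chi(1)=T$, whereas $y\circ\mu=y\neq Ty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BW} D. Brander, P. Wang, \emph{On the Bj\"orling problem for Willmore surfaces}, J. Differential Geom. 108 (2018), 411--457.

\bibitem{BK} F. Burstall, M. Kilian, \emph{Equivariant harmonic cylinders}, Q. J. Math. 57 (2006), 449--468.

\bibitem{BPP} F. Burstall, F. Pedit, U. Pinkall, \emph{Schwarzian derivatives and flows of surfaces}, Contemp. Math. 308 (2002), 39--61; arXiv:math/0111169.

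\bibitem{DPW} J. Dorfmeister, F. Pedit, H. Wu, \emph{Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. 6 (1998), 633--668.

\bibitem{DWsym} J. F. Dorfmeister, P. Wang, \emph{On symmetric Willmore surfaces in spheres II: the orientation reversing case}, arXiv:1407.4555.

\bibitem{DWgauss} J. F. Dorfmeister, P. Wang, \emph{Willmore surfaces in spheres: the DPW approach via the conformal Gauss map}, arXiv:1903.00883.

\bibitem{DW} J. F. Dorfmeister, P. Wang, \emph{Equivariant primitive harmonic maps into $k$-symmetric spaces, with applications to Willmore surfaces}, arXiv:2406.19265.

\bibitem{FP} D. Ferus, F. Pedit, \emph{$S^1$-equivariant minimal tori in $S^4$ and $S^1$-equivariant Willmore tori in $S^3$}, Math. Z. 204 (1990), 269--282.

\bibitem{Heller} L. Heller, \emph{Equivariant constrained Willmore tori in the 3-sphere}, Math. Z. 278 (2014), 955--977; arXiv:1211.4137.

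\bibitem{KW} S. Kobayashi, P. Wang, \emph{Bj\"orling constructions for minimal surfaces and reflected Willmore tori}, arXiv:2612.40138.

\bibitem{Lawson} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.

\bibitem{Ma} X. Ma, \emph{Willmore surfaces in $S^n$: transforms and vanishing theorems}, dissertation, Technische Universit\"at Berlin, 2005.

\end{thebibliography}

\end{document}
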